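\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}

\begin{document}

\title{Mixed identities with non-trivial content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borel proved that a non-trivial word induces a dominant map on every simple algebraic group. We show that his theorem does not extend to words with constants, even to the \emph{non-singular} ones, which stay non-trivial when their constants are erased. A complex simple group admits a non-singular word with constants which is identically equal to $1$ if and only if it has two root lengths.

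For these groups we describe all the maps induced by singular words: they are exactly the products of root elements whose parameters are regular functions on a power of the adjoint group. The description holds over every infinite field whose characteristic is not the ratio of the squared root lengths.

Reducing modulo primes, we find that in each fixed rank the simple groups $\PSp_{2n}(q)$, $\Omega_{2n+1}(q)$ ($n\geq 2$) and $F_4(q)$ with $q$ odd, and $G_2(q)$ with $q$ prime to $3$, satisfy non-singular mixed identities of length bounded independently of $q$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Notation}
We write $F$ for the free group on $y_1,\dots,y_r$, we put $[a,b]=aba^{-1}b^{-1}$, and $\gamma_k(\Gamma)$ is the $k$-th term of the lower central series of a group $\Gamma$. A \emph{word with constants} in $\Gamma$ is an element of $\Gamma*F$. Its \emph{length} is the number of letters $y_i^{\pm1}$ in it, and its \emph{content} is its image under the projection $\Gamma*F\to F$. The word is \emph{singular} if its content is trivial. A non-trivial word with constants is a \emph{mixed identity} of $\Gamma$ if it takes the value $1$ at every point of $\Gamma^r$.

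Throughout, $\Phi$ is a reduced irreducible root system with highest root $\theta$, and $m\in\{1,2,3\}$ is the ratio of the squared lengths of its long and short roots. The simply connected Chevalley group scheme of type $\Phi$ over $\Z$ is called $G$. It has split maximal torus $T$, center $Z$, root subgroups $X_\alpha=\{x_\alpha(t)\}$, and homomorphisms $\phi_\alpha:\SL_2\to G$. The value of a cocharacter $\nu$ of $T$ at $a$ is $h_\nu(a)$. For a commutative ring $R$, the subgroup of $G(R)$ generated by all the $x_\alpha(f)$ with $f\in R$ is $E(R)$; if $R$ is a field, then $E(R)=G(R)$. The standard facts about these groups are in \cite{steinberg}.

\medskip

A theorem of A.~Borel \cite{borel} says that every non-trivial element of $F$ induces a dominant map $G^r\to G$. Once constants are allowed some hypothesis is needed, as the word $y_1cy_1^{-1}$ shows, and the hypothesis used in the theory of equations over groups is non-singularity. So one is led to ask whether every non-singular word with constants is dominant or, failing that, at least non-constant. See \cite{gkpsurvey} for a survey of the subject.

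The known results point to a positive answer. Over $\C$, the degree argument of M.~Gerstenhaber and O.~Rothaus \cite{gr} gives dominance when the content is not in $[F,F]$, and A.~Klyachko and A.~Thom \cite{kt} extended the topological method to some contents which are. N.~Gordeev, B.~Kunyavski\u\i\ and E.~Plotkin \cite{gkp} proved dominance for every non-trivial content when the constants are \emph{generic}. V.~Alekseev and J.~Schneider \cite{as} have recently returned to the generic case, and have given lower bounds for the dimension of the image. G.~Tomanov \cite{tomanov} discovered that the groups with two root lengths do satisfy mixed identities (see also \cite{gordeev}), but his identities are singular.

There is a finite version of the problem. H.~Bradford, J.~Schneider and A.~Thom \cite{bst2} proved that, for each $L$, only finitely many of the groups $\PSL_n(q)$ have a non-singular mixed identity of length at most $L$. The same statement for all non-abelian finite simple groups is the natural conjecture in this line of work (see \cite{st,bst1,bst2}). As far as we know, both problems have remained open. We show that both have negative answers.

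Let $\Phi$ have two root lengths, and let $K$ be an infinite field in which $m\neq0$. Let $R$ be the ring of regular functions on $(G/Z)^r$ over $K$. Our first result (Theorem \ref{wordmaps}) is that
\[
\boxed{\ \{\text{maps } G^r\to G \text{ induced by singular words with constants}\}=E(R).\ }
\]
This can be viewed as an algebraic counterpart of the theorem of W.~Maurer and J.~Rhodes \cite{mr}, according to which every map on a non-abelian finite simple group is induced by a word with constants.

The quotient $G(R)/E(R)$ is nilpotent, by a theorem of R.~Hazrat and N.~Vavilov \cite{hv}. It follows that \emph{every} word which lies deep enough in the lower central series of $[F,F]$ is the content of a mixed identity of $G(K)$ (Theorem \ref{main}). In particular, $\Sp_4(\C)$ has a non-singular mixed identity. The image of a non-singular word can in fact have any dimension from $0$ to $\dim G$ (Corollary \ref{images}). When all roots have the same length there are no such identities (Theorem \ref{simplylaced}, which is due to Tomanov), and so over $\C$ we know exactly which simple groups have them.

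For the finite Chevalley groups of a fixed type over $\F_q$, with $q$ prime to $m$, we get a corresponding dichotomy (Theorem \ref{finite}). The shortest non-singular mixed identity has bounded length if there are two root lengths, and length at least linear in $q$ if there is one.

The method has some resemblance to I.~Rivin's treatment of quantitative residual finiteness in \cite{rivin}. There a word is replaced by a product of matrices over a ring, the ring is reduced modulo primes, nilpotent quotients measure depth in the lower central series, and a lemma of G.~Baumslag \cite{baumslag} keeps large powers separated by constants from cancelling. In \cite{rivin} these tools show that a word survives. We use similar ones to show that it dies: we locate the exact point where Baumslag's lemma fails in $G$, and exploit the failure.

The closest earlier work is that of A.~Stepanov \cite{stepanov}. He used Tomanov's identity to extract root elements from subgroups of Chevalley groups of types $B$, $C$ and $F_4$ over rings, and so described the subgroups containing the elementary group of a subring. Sections \ref{twolengths} and \ref{extract} begin with his idea, though we give complete proofs. What we add is the determination of the ring of coefficients for word maps, the case of $G_2$, and the consequences for non-singular words. The fields in which $m=0$ are not treated here.

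\section{Baumslag's lemma for algebraic groups}
\label{baumslagsec}

Baumslag's lemma says that, in a free group, a product $a_0z^{i_1}a_1\cdots z^{i_n}a_n$ is non-trivial when the exponents are large and the inner $a_j$ do not commute with $z$. We shall let $x_\theta(t)$, with $t$ an indeterminate, play the part of the large power. The results of this section are essentially those of \cite{tomanov,gordeev}. Here $K$ is algebraically closed and $\Phi$ is arbitrary.

Let $\g$ be the Lie algebra of $G$, with its Chevalley basis, and let $e_\alpha$ be the root vectors in this basis. Define $\kappa(g)$ to be the coefficient of $e_{-\theta}$ in $\Ad(g)e_\theta$. Note that $\kappa(x_{-\theta}(1))=\pm1$.

\begin{definition}
A non-central element of $G(K)$ is \emph{small} if $\kappa$ vanishes on its conjugacy class.
\end{definition}

In a word $w=c_0y_{i_1}^{\eps_1}c_1\cdots y_{i_L}^{\eps_L}c_L$, with $\eps_j=\pm1$, call the constant $c_j$ \emph{critical} if $0<j<L$, $i_j=i_{j+1}$ and $\eps_j=-\eps_{j+1}$.

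\begin{lemma}
\label{baumslaglem}
If $L\geq1$ and no critical constant of $w$ is central or small, then $\Ad\circ\, w$ is not constant on $G(K)^r$.
\end{lemma}

\begin{proof}
Since $\theta$ is long, $\Ad x_\theta(t)$ is a quadratic polynomial in $t$. Its leading coefficient $\pi$ sends $e_{-\theta}$ to $\pm e_\theta$ and kills the other basis vectors. Thus $\pi\Ad(g)\pi=\pm\kappa(g)\pi$.

Substitute $y_i=g_ix_\theta(t)g_i'$. Then $w=b_0x_\theta(\eps_1t)b_1\cdots x_\theta(\eps_Lt)b_L$, where the $b_j$ do not involve $t$, and the coefficient of $t^{2L}$ in $\Ad(w)$ is
\[
\pm\,\kappa(b_1)\cdots\kappa(b_{L-1})\,\Ad(b_0)\,\pi\,\Ad(b_L).
\]
Let the $g_i$ and $g_i'$ vary, and let $0<j<L$. If $c_j$ is critical, then $b_j$ runs over the conjugacy class of $c_j$. Otherwise $b_j$ runs over all of $G(K)$. In both cases $\kappa(b_j)$ is a non-zero regular function on the irreducible variety $G^{2r}$. So the product of these functions is non-zero at some point.
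\end{proof}

\begin{lemma}
\label{nosmall}
If $m=1$, there are no small elements.
\end{lemma}

\begin{proof}
Suppose that $c$ is small. Then $\kappa$ vanishes on the closure of the class of $c$, and this closure contains the semisimple part $c_s$. All roots are conjugate under the Weyl group. So if $c_s$ is not central, it is conjugate to some $t\in T(K)$ with $\theta(t)\neq1$, and hence to $x_{-\theta}(1)t$. But $\kappa(x_{-\theta}(1)t)=\pm\theta(t)\neq0$.

If $c_s$ is central, we may assume that $c=\prod_{\alpha\in S}x_\alpha(a_\alpha)$, where $S$ is a non-empty set of positive roots and each $a_\alpha\neq0$. Take $\alpha\in S$ on an extreme ray of the cone spanned by $S$, and a cocharacter $\nu$ which vanishes on $\alpha$ and is positive on the rest of $S$. As $a\to0$, the conjugate of $c$ by $h_\nu(a)$ tends to $x_\alpha(a_\alpha)$. The limit is conjugate to $x_{-\theta}(1)$, and we again have a contradiction.
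\end{proof}

\begin{theorem}[Tomanov]
\label{simplylaced}
If $m=1$ and $w\in G(K)*F$ is non-singular, then $\Ad\circ\, w$ is not constant. In particular, $w$ is not a mixed identity.
\end{theorem}

\begin{proof}
If a critical constant $c$ is central, replace the subword $y_i^{\eps}cy_i^{-\eps}$ by $c$. This shortens $w$, and changes neither its content nor the map it induces. When the process stops we still have $L\geq1$, since the content is non-trivial. Now apply Lemmas \ref{baumslaglem} and \ref{nosmall}.
\end{proof}

\section{Two root lengths}
\label{twolengths}

In this section and the next two, $m=2$ or $m=3$. We shall write down a small element, and use it to build a word in one variable all of whose values lie in a fixed unipotent subgroup.

Fix a short root $\beta$ with $\langle\beta,\theta^\vee\rangle=1$. Then $\langle\theta,\beta^\vee\rangle=m$, and the $\beta$-string through $\theta$ is
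\[
\theta,\ \theta-\beta,\ \dots,\ \theta-m\beta.
\]
The two ends of the string are long, and its other members are short. Let $U\subset G$ be the product of the $X_\alpha$ with $\langle\alpha,\theta^\vee\rangle>0$. It is a closed subgroup scheme which contains $X_\theta$ and $X_\beta$. Over $\C$, it is the unipotent radical of the stabilizer $P$ of the line $\C e_\theta$.

Using the usual coordinates for the root systems, we choose $\beta$ and an element $c\in G(\Z)$ as follows. Each cocharacter in the table lies in the coroot lattice.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|l}
\Phi&\theta&\beta&c\\ \hline
C_n,\ n\geq2&2\eps_1&\eps_1+\eps_2&h_{\eps_1}(-1)\\
B_n,\ n\geq4\text{ even}&\eps_1+\eps_2&\eps_1&h_{\eps_1+\dots+\eps_n}(-1)\\
F_4&\eps_1+\eps_2&\eps_1&h_{\eps_1+\eps_2+\eps_3+\eps_4}(-1)\\
B_n,\ n\geq3\text{ odd}&\eps_1+\eps_2&\eps_1&h_{\eps_2+\dots+\eps_n}(-1)\,\phi_\beta\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)\\
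G_2&\theta&\text{either choice}&\phi_\beta\bigl(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\bigr)
\end{array}
\]

\begin{lemma}
\label{slem}
Over an algebraically closed field in which $m\neq0$, the element $c$ is conjugate to an element $s\in T$ such that $\alpha(s)=1$ for every long root $\alpha$, and $\beta(s)\neq1$. If $m=2$, then $\Ad(s)$ is an involution.
\end{lemma}

\begin{proof}
In the first three rows take $s=c$: the cocharacter pairs evenly with the long roots and oddly with $\beta$.

In the fourth row the matrix has the distinct eigenvalues $\pm i$, and the first factor of $c$ commutes with the image of $\phi_\beta$. So we can take $s=h_{\eps_2+\dots+\eps_n}(-1)h_{\beta^\vee}(i)$. Since $\beta^\vee=2\eps_1$, we have $\eps_j(s)=-1$ for every $j$.

In the last row the eigenvalues are the primitive cube roots of unity $\omega^{\pm1}$, and we take $s=h_{\beta^\vee}(\omega)$. A long root pairs with $\beta^\vee$ to give $0$ or $\pm3$, while $\beta(s)=\omega^2$.
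\end{proof}

Now put $u=x_\theta(1)$. Let $v=x_\beta(1)$ if $m=2$, and let $v=u$ if $m=3$. Define two singular words in one variable $y$, with constants in $G(\Z)$, by
\begin{equation}
\label{etadef}
u_y=(ycy^{-1})\,u\,(ycy^{-1})^{-1},\qquad \eta(y)=[u_y,v].
\end{equation}

\begin{theorem}
\label{unipotentword}
The morphism $\eta:G\to G$ factors through $U$. That is, for any fixed ordering of the roots of $U$ there are functions $f_\alpha\in\Z[G]$ with
\[
\eta(y)=\prod_{\langle\alpha,\theta^\vee\rangle>0}x_\alpha(f_\alpha(y)).
\]
\end{theorem}

\begin{proof}
An element of $\Z[G]$ which vanishes on $G(\C)$ is zero. So it is enough to show that $\eta(y)\in U(\C)$ for every $y\in G(\C)$, and we work over $\C$.

Let $\mathcal O=\Ad(G)e_\theta$. This is the set of long root elements of $\g$, and its projectivization is the projective variety $G/P$. Write $e=e_\theta$ and $\sigma=\Ad(ycy^{-1})$, so that $u=\exp(e)$ and $u_y=\exp(\sigma e)$. By the Bruhat decomposition there are $p\in P$ and a long root $\alpha$ with
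\begin{equation}
\label{position}
\sigma e\in\C^*\Ad(p)e_\alpha,\qquad e\in\C^*\Ad(p)e_\theta.
\end{equation}
There are three possibilities. Either $e$ and $\sigma e$ commute; or $\alpha+\theta$ is a root, necessarily long, and $[e,\sigma e]\in\mathcal O$; or $\alpha=-\theta$, and $e$ and $\sigma e$ generate a copy of $\mathfrak{sl}_2$ whose non-zero nilpotent elements all lie in $\mathcal O$.

\emph{The case $m=2$.} We first show that $\sigma$ does not send any element of $\mathcal O$ to its negative. If it did, then by Lemma \ref{slem} the $(-1)$-eigenspace of $\Ad(s)$ would meet $\mathcal O$. The lines in this intersection would form a non-empty closed $T$-stable subset of $G/P$. By the Borel fixed point theorem this subset would contain a $T$-fixed point, that is, a line $\C e_\delta$ with $\delta$ a long root. But $\delta(s)=1$.

This rules out the second possibility, since $\sigma$ is an involution and so $\sigma[e,\sigma e]=-[e,\sigma e]$. It also rules out the third. There $\sigma$ would restrict to a non-trivial involution of $\mathfrak{sl}_2$, and every such involution sends some non-zero nilpotent element to its negative. Hence $[e,\sigma e]=0$. So $u_y$ fixes $e$ and lies in $P$. Since $v\in U$ and $U$ is normal in $P$, we get $[u_y,v]\in U$.

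\emph{The case $m=3$.} Let $B$ be the Killing form. We claim that the function $b(x)=B(x,\Ad(s)x)$ vanishes on $\mathcal O$. The long root subgroups generate a subgroup $H\cong\SL_3$ which centralizes $s$, so $b$ is $H$-invariant. Consider the element
\[
x_0=\Ad(x_{-\beta}(1))e_\theta=e_\theta\pm e_{\theta-\beta}\pm e_{\theta-2\beta}\pm e_{\theta-3\beta}
\]
of $\mathcal O$. No two of these four roots are opposite, so $b(x_0)=0$. The orthogonal projection of $x_0$ to the Lie algebra of $H$ is $e_\theta\pm e_{\theta-3\beta}$. Since $\langle\theta-3\beta,\theta^\vee\rangle=-1$, this is a regular nilpotent element of $\mathfrak{sl}_3$, and its $H$-orbit has dimension $6$. The projection is $H$-equivariant, so the $H$-orbit of $x_0$ has dimension at least $6$. But $\mathcal O$ is irreducible of dimension $\dim G/P+1=6$. So this orbit is dense in $\mathcal O$, and the claim follows.

As $\sigma$ is conjugate to $\Ad(s)$, the claim gives $B(e,\sigma e)=0$. Therefore $\alpha\neq-\theta$ in \eqref{position}. Now $[u_y,u]$ lies in $p[X_\alpha,X_\theta]p^{-1}$. The group $[X_\alpha,X_\theta]$ is trivial unless $\alpha+\theta$ is a root. In that case it is $X_{\alpha+\theta}$, which lies in $U$ because $\langle\alpha+\theta,\theta^\vee\rangle=1$. So $[u_y,u]\in U$.
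\end{proof}

\begin{remark}
The proof shows that $c$ is small. Since $X_\theta$ is central in $U$, the theorem gives the singular mixed identity $[\eta(y),u]=1$, which is a form of Tomanov's. For the symplectic group the first case of the proof comes down to the observation that a symplectic involution sends every vector to a vector orthogonal to it.
\end{remark}

We shall need to know that $\eta$ is not constant, even infinitesimally.

\begin{lemma}
\label{derivative}
Over a field in which $m\neq0$, one of the functions $f_\alpha$ has non-zero differential.
\end{lemma}

\begin{proof}
We may assume that the field is algebraically closed. Choose $y_0$ with $y_0cy_0^{-1}=s$. Put $\mu=1-\beta(s)^{-1}$, which is not zero, and consider the curve $y(t)=x_{-\beta}(t/\mu)y_0$. Then $y(t)cy(t)^{-1}=x_{-\beta}(t)s$. Since $s$ commutes with $u$, we have
\[
u_{y(t)}=x_{-\beta}(t)\,x_\theta(1)\,x_{-\beta}(-t).
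\]
We expand this by the Chevalley commutator formula.

If $m=2$, we get $u_{y(t)}=x_\theta(1)x_{\theta-\beta}(\pm t)x_{\theta-2\beta}(\pm t^2)$. Hence, modulo $t^2$,
\[
\eta(y(t))\equiv[x_{\theta-\beta}(\pm t),x_\beta(1)]=x_\theta(\pm2t).
\]
So $f_\theta(y(t))$ has derivative $\pm2$ at $t=0$.

If $m=3$, then $u_{y(t)}$ is the product of the elements $x_{\theta-j\beta}(\pm t^j)$, for $0\leq j\leq3$, and an element of $X_{2\theta-3\beta}$. These five root subgroups generate a Heisenberg group with center $X_{2\theta-3\beta}$, and $X_{\theta-3\beta}$ is the only one of them which does not commute with $u$. Hence
\[
\eta(y(t))=[x_{\theta-3\beta}(\pm t^3),x_\theta(1)]=x_{2\theta-3\beta}(\pm t^3).
\]
So $f_{2\theta-3\beta}(y(t))$ has derivative $\pm3$ at $t=1$.
\end{proof}

\section{Which maps are word maps?}
\label{extract}

Let $K$ be an infinite field in which $m\neq0$. All varieties in this section are over $K$. The center $Z$ is trivial for $F_4$ and $G_2$. For $B_n$ and $C_n$ it is a constant group of order two, since the characteristic is then not $2$. Let $\bar G=G/Z$ be the adjoint group, and let
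\[
R=K[\bar G^r]=K[\bar G]\otimes\dots\otimes K[\bar G].
\]
We think of $G(R)$ as the group of morphisms $G^r\to G$ which do not change when a variable is multiplied by an element of $Z$. A word with constants in $G(K)$ induces an element of $G(R)$ whenever its content lies in $[F,F]$.

Let $N\leq G(R)$ be the group of morphisms induced by \emph{singular} words. It contains the constant maps $G(K)$. For each root $\alpha$, put
\[
A_\alpha=\{f\in R\mid x_\alpha(f)\in N\}.
\]
This is an additive group containing $K$. Conjugating by representatives of the Weyl group, we see that it depends only on the length of $\alpha$.

\begin{lemma}
\label{separate}
Each $A_\alpha$ is a $K$-vector space. Moreover, let $\delta_1,\dots,\delta_n$ be the positive roots of some positive system, listed in order of non-decreasing height. If $x_{\delta_1}(g_1)\cdots x_{\delta_n}(g_n)\in N$, with $g_i\in R$, then $g_i\in A_{\delta_i}$ for every $i$.
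\end{lemma}

\begin{proof}
Conjugation by $h_{\alpha^\vee}(a)$ shows that $a^2A_\alpha\subset A_\alpha$ for $a\in K^*$. If the characteristic is not $2$, every element of $K$ is a difference of two squares, and the first statement follows. In characteristic $2$ we have $\Phi=G_2$. Then there is a root $\delta$ with $\langle\alpha,\delta^\vee\rangle=1$, and we conjugate by $h_{\delta^\vee}(a)$ instead.

For the second statement, let $V_j=X_{\delta_j}(R)\cdots X_{\delta_n}(R)$, and let $V_{n+1}=1$. These subgroups are normalized by $T(K)$ and satisfy $[V_1,V_j]\subset V_{j+1}$. By induction it is enough to treat the first index $i$ with $g_i\neq0$.

Suppose that $N$ contains an element $z\in x_{\delta_i}(g)V_j$, where $i<j\leq n$. Modulo $V_{j+1}$ we have $z\equiv x_{\delta_i}(g)x_{\delta_j}(g')$, and the second factor is central in $V_1/V_{j+1}$. The roots $\delta_i$ and $\delta_j$ are not proportional and $K$ is infinite, so there is $t\in T(K)$ with $\delta_j(t)=1$ and $\delta_i(t)\neq1$. Then $[t,z]\in N$, and
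\[
[t,z]\in x_{\delta_i}\bigl((\delta_i(t)-1)g\bigr)V_{j+1}.
\]
Start with $g=g_i$ and $j=i+1$, and repeat. We arrive at $x_{\delta_i}(\lambda g_i)\in N$ for some $\lambda\in K^*$, and the first statement gives $g_i\in A_{\delta_i}$.
\end{proof}

\begin{lemma}
\label{ring}
All the $A_\alpha$ are equal to one $K$-subalgebra $A$ of $R$. This subalgebra is stable under left and right translation by $G(K)$ in each variable.
\end{lemma}

\begin{proof}
Let $\alpha$, $\delta$ and $\alpha+\delta$ be roots, and let $f\in A_\alpha$ and $g\in A_\delta$. Choose a positive system containing $\alpha$ and $\delta$. The commutator $[x_\alpha(f),x_\delta(g)]$ lies in $N$. By the Chevalley commutator formula, its factor of least height is $x_{\alpha+\delta}(\pm(k+1)fg)$, where $k$ is the largest integer for which $\delta-k\alpha$ is a root. By Lemma \ref{separate}, $(k+1)fg\in A_{\alpha+\delta}$.

We apply this twice, with $\alpha=-\beta$. Taking $\delta=\theta$, we have $k=0$ and the sum is short. Taking $\delta=\theta-(m-1)\beta$, we have $k=m-1$ and the sum is long. Thus
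\[
A_\beta A_\theta\subset A_\beta,\qquad mA_\beta A_\beta\subset A_\theta.
\]
Since $1\in A_\beta$ and $m$ is invertible, $A_\beta\subset A_\beta A_\beta\subset A_\theta\subset A_\beta$. This proves the first statement.

For the second, let $a,b\in G(K)$. Substituting $ay_ib$ for $y_i$ does not change the content of a word. It turns a word inducing $x_\alpha(f)$ into a word inducing $x_\alpha(f')$, where $f'$ is the corresponding translate of $f$.
\end{proof}

The next lemma uses the fact that the adjoint representation of a group with two root lengths is irreducible when $m\neq0$ in the ground field (see \cite{hiss}).

\begin{lemma}
\label{biinvariant}
Let $A_1$ be a $K$-subalgebra of $K[\bar G]$ which is stable under left and right translation by $G(K)$. If $A_1$ contains a function $f$ with non-zero differential, then $A_1=K[\bar G]$.
\end{lemma}

\begin{proof}
Let $V\subset A_1$ be the span of the right translates of $f$. It is finite-dimensional. Since $G(K)$ is Zariski dense, $V$ carries a representation $\rho:\bar G\to\SL(V)$, given by $(\rho(g)\varphi)(a)=\varphi(ag)$. By density again, $V^*$ is spanned by the evaluations at points $a\in G(K)$. So every matrix coefficient of $\rho$ is a linear combination of left translates of elements of $V$, and lies in $A_1$. It therefore suffices to show that $\rho$ is a closed immersion. We check this over the algebraic closure $\bar K$.

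The function $f$ is a matrix coefficient of $\rho$, so $d\rho\neq0$. The kernel of $d\rho$ on the Lie algebra is thus a proper submodule of the adjoint representation, and so it is zero. The kernel of $\rho$ on $\bar G(\bar K)$ is a proper normal subgroup of a simple group, and so it is trivial. A homomorphism of algebraic groups with these two properties is a closed immersion.
\end{proof}

To identify $N$ exactly we also need the theorem of G.~Taddei \cite{taddei}: in any Chevalley group of rank at least two over a commutative ring, the elementary subgroup is normal.

\begin{theorem}
\label{wordmaps}
A morphism $G^r\to G$ is induced by a singular word with constants in $G(K)$ if and only if it belongs to $E(R)$. That is, $N=E(R)$.
\end{theorem}

\begin{proof}
Fix $i$. The word $\eta(y_i)$ of \eqref{etadef} is singular. By Theorem \ref{unipotentword} and Lemma \ref{separate}, all the functions $f_\alpha(y_i)$ lie in $A$. Let $A_1\subset K[\bar G]$ consist of the functions $f$ such that $f(y_i)\in A$. By Lemmas \ref{ring} and \ref{derivative}, $A_1$ satisfies the hypotheses of Lemma \ref{biinvariant}, so $A_1=K[\bar G]$. This holds for every $i$, and $A$ is a ring. Hence $A=R$, which means that $E(R)\subset N$.

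Conversely, $N$ is generated by the maps $wgw^{-1}$, with $w\in F$ and $g\in G(K)=E(K)$. The word $w$ induces an element of $\bar G(R)$. By Taddei's theorem for $\bar G$, the image of $wgw^{-1}$ in $\bar G(R)$ is elementary. So $wgw^{-1}\in E(R)Z(R)$. As $R$ is a domain, $Z(R)=Z(K)\subset E(K)$, and so $wgw^{-1}\in E(R)$.
\end{proof}

\section{Non-singular identities and the lower central series}
\label{lcs}

We keep the notation of Section \ref{extract}. Theorem \ref{wordmaps} tells us at once which contents can occur.

\begin{corollary}
\label{criterion}
A non-trivial word $w\in F$ is the content of a mixed identity of $G(K)$ if and only if the morphism it induces lies in $E(R)$.
\end{corollary}

\begin{proof}
The words with content $w$ are the products $ww'$ with $w'$ singular. Since $G(K)$ is Zariski dense, such a product is a mixed identity exactly when $w'$ and $w^{-1}$ induce the same morphism.
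\end{proof}

It remains to find ordinary words which are elementary. These are supplied by the following theorem, which for special linear groups goes back to A.~Bak \cite{bak}.

\begin{theorem}[Hazrat and Vavilov \cite{hv}]
\label{hvthm}
Let $G$ be a simply connected Chevalley group whose root system is irreducible of rank at least two. Let $R$ be a commutative ring of finite Bass--Serre dimension, for example a Noetherian ring of finite Krull dimension. Then $G(R)/E(R)$ is nilpotent.
\end{theorem}

\begin{theorem}
\label{main}
Let $\Phi$ have two root lengths, let $K$ be an infinite field in which $m\neq0$, and let $r\geq2$. There is an integer $k$ with the following property. For every $w\in\gamma_k([F,F])$ and every $f\in E(R)$, some word with constants in $G(K)$ has content $w$ and induces $f$.

In particular, $G(K)$ satisfies a non-singular mixed identity in two variables.
\end{theorem}

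\begin{proof}
Evaluation of words gives a homomorphism $[F,F]\to G(R)$. The ring $R$ is a finitely generated $K$-algebra, so by Theorem \ref{hvthm} there is a $k$ such that $\gamma_k([F,F])$ maps into $E(R)$. For $w$ and $f$ as in the statement, the morphism $w^{-1}f$ lies in $E(R)$. By Theorem \ref{wordmaps} it is induced by a singular word $w'$. The word $ww'$ has content $w$ and induces $f$.

For the last statement take $r=2$ and $f=1$. The group $[F,F]$ is free and non-abelian, so $\gamma_k([F,F])$ contains a word $w\neq1$.
\end{proof}

Theorems \ref{simplylaced} and \ref{main} give the classification announced in the introduction. We also see that nothing is left of Borel's theorem for these groups.

\begin{corollary}
\label{images}
Let $K$ be algebraically closed of characteristic zero. The group $G(K)$ has a non-singular mixed identity if and only if $\Phi$ is of type $B_n$ or $C_n$ with $n\geq2$, or of type $F_4$ or $G_2$. In these types, for every $j$ with $0\leq j\leq\dim G$, there is a non-singular word in two variables whose image has dimension $j$.
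\end{corollary}

\begin{proof}
Only the last statement needs proof. A proper closed irreducible subset $Y\subset G$ cannot be stable under right multiplication by all the root subgroups. So there is a root $\alpha$ with $\dim\overline{YX_\alpha}=\dim Y+1$. Starting from $Y=\{1\}$, we find roots $\alpha_1,\dots,\alpha_j$ such that the closure of $X_{\alpha_1}\cdots X_{\alpha_j}$ has dimension $j$. Choose algebraically independent functions $g_1,\dots,g_j\in R$, and apply Theorem \ref{main} with $w\neq1$ and $f=x_{\alpha_1}(g_1)\cdots x_{\alpha_j}(g_j)$.
\end{proof}

\begin{remark}
Over $\C$ one cannot do with fewer than two variables, and the content has to lie in $[F,F]$. This is the argument of \cite{gr}. Suppose that the exponent sum of $y_1$ in the content is $a\neq0$, and set the other variables equal to $1$. Moving the constants to $1$ along paths, we see that the resulting map $G(\C)\to G(\C)$ is homotopic to the $a$-th power map. It is therefore non-zero on rational homology in degree $d=\dim G$. A proper closed subvariety of $G$ is affine of dimension less than $d$, and has no homology in that degree. So the map is dominant.
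\end{remark}

\begin{remark}
By a theorem of M.~Nitsche and A.~Thom \cite{nt}, a non-singular equation over a hyperlinear group always has a solution in some larger group. If $w$ is one of our identities and $1\neq g\in G(K)$, then $w=g$ is a non-singular equation which has no solution in $G(S)$ for any non-zero commutative $K$-algebra $S$.
\end{remark}

\section{Finite simple groups}
\label{finitesec}

Let $\Phi$ be arbitrary again, and write $\Phi(q)=G(\F_q)/Z(\F_q)$. Apart from a few small cases this is a finite simple group. Let $\lambda_\Phi(q)$ be the length of its shortest non-singular mixed identity. This is finite, since $y_1^{|\Phi(q)|}$ is such an identity.

\begin{theorem}
\label{finite}
There is a constant $C>0$, depending only on $\Phi$, such that the following hold.
\begin{enumerate}
\item If $\Phi$ has two root lengths, then $\lambda_\Phi(q)\leq C$ for every prime power $q$ which is prime to $m$.
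\item If $\Phi$ has one root length, then $\lambda_\Phi(q)\geq q/C$ for every prime power $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose that a non-singular word with constants in $G(K)$ induces the trivial morphism, and that its constants lie in $G(S)$ for a subring $S\subset K$. The ring $S[G^r]$ embeds in $K[G^r]$, so the word induces the trivial morphism over $S$. Any ring homomorphism $S\to\F_q$ then turns it into a mixed identity of $G(\F_q)$, and so of $\Phi(q)$. The content does not change, and the length does not increase.

Apply Theorem \ref{main} with $K=\Q$. The word we get has finitely many constants, so we can take $S=\Z[1/M]$ for some $M$. This one word serves for all $q$ prime to $M$.

Next, for each of the finitely many primes $p\neq m$ which divide $M$, apply Theorem \ref{main} with $K=\F_p(t)$. We can take $S=\F_p[t,1/g]$ for a non-zero polynomial $g$. If $q$ is a power of $p$ and $q>\deg g$, then some element of $\F_q$ is not a root of $g$, and there is a homomorphism $S\to\F_q$.

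So finitely many words serve for all but finitely many of the $q$ prime to $m$. For each remaining $q$ the number $\lambda_\Phi(q)$ is finite.

(2) By the Bruhat decomposition there are roots $\alpha_1,\dots,\alpha_D$, depending only on $\Phi$, such that $G=X_{\alpha_1}\cdots X_{\alpha_D}$ on the points of any field. Take a non-singular mixed identity of $\Phi(q)$ of length $L$, and lift its constants to $G(\F_q)$ to get a word $w$. Substitute
\[
y_i=x_{\alpha_1}(t_{i1})\cdots x_{\alpha_D}(t_{iD}).
\]
The entries of $\Ad(w)-1$ become polynomials of degree at most $2DL$ in the $t_{ij}$, and they vanish at every point over $\F_q$. If $2DL<q$, these polynomials are zero. Then $\Ad\circ\,w$ is constant over $\bar\F_q$, contrary to Theorem \ref{simplylaced}. Hence $L\geq q/(2D)$.
\end{proof}

For example, the simple groups $\PSp_4(q)$ with $q$ odd all have non-singular mixed identities of length at most some absolute constant. So the theorem of \cite{bst2} on $\PSL_n(q)$ does not extend to all finite simple groups. Part (2) is included for comparison; bounds of this kind for $\PSL_n(q)$ are in \cite{bst1}.

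\begin{remark}
The proof of part (1) also shows that, for a suitable $M$, the finitely generated linear group $\Sp_4(\Z[1/M])$ satisfies a non-singular mixed identity. It satisfies no ordinary law, since it contains free subgroups.
\end{remark}

We have not estimated the constant in part (1), and we have no short example. Two other questions are left open.

\begin{question}
Does Theorem \ref{main} give the right answer when $m=0$ in $K$? That is, do the groups of types $B$, $C$ and $F_4$ in characteristic $2$, and $G_2$ in characteristic $3$, have non-singular mixed identities? Theorem \ref{unipotentword} holds there, but our proofs of Lemmas \ref{derivative}, \ref{ring} and \ref{biinvariant} do not.
\end{question}

\begin{question}
When all roots have the same length, is every non-singular word with constants dominant? Theorem \ref{simplylaced} says only that it is not constant.
\end{question}

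\end{document}
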